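\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\mult}{mult}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title{Birational rigidity is not deformation invariant for smooth threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
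We construct a smooth projective family of threefolds fibred in cubic surfaces whose general member is birationally rigid and whose special member is not. The special member is birational to a del Pezzo fibration of degree $1$ on a terminal Fano threefold. The other members are birational neither to a del Pezzo fibration of degree $1$ nor to any terminal Fano threefold. The extra model is obtained by anti-flipping a curve which does not deform to the nearby fibres.
\end{abstract}

\maketitle

\section{Introduction}

Every rationally connected threefold is birational to a Mori fibre space, and a basic birational invariant of the threefold is the collection of all such models. The simplest case is that of a birationally rigid variety, for which there is essentially one model. The first examples were the smooth quartics of Iskovskikh and Manin \cite{IM}. By Koll\'ar and Mori \cite{KM}, the steps of the minimal model program of a smooth threefold extend to its small deformations. It is therefore natural to ask whether the collection of models is stable as well. In particular, if one fibre of a connected smooth family of threefold Mori fibre spaces is birationally rigid, are they all?

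For rationality, much is known about the corresponding question. Rationality specialises in smooth families, by de Fernex and Fusi \cite{dFF} in dimension $3$ and by Kontsevich and Tschinkel \cite{KT} in general. It is not deformation invariant in dimension at least $4$ \cite{HPT}, and stable rationality is not deformation invariant in dimension $3$ \cite{HKT}.

For rigidity, Corti conjectured in \cite{Corti} that the rigid members of a family of Mori fibre spaces form an open set. Cheltsov and Grinenko \cite{CG} disproved this using nodal intersections of a quadric and a cubic. In their example the same Sarkisov link exists throughout the family, and its two ends become isomorphic on special members. In the other direction, a smooth quartic can degenerate to a smooth double quadric, on which new links appear. These links are birational involutions, and the double quadric is still rigid \cite{Isk}. In neither example does a model of a new kind appear.

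In this paper we show that such a model can appear, and so answer the question above in the negative. The definitions are recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There exist a Zariski open neighbourhood $B\subset\AA^1$ of $0$, a smooth projective morphism $\cX\to B$ of relative dimension $3$, and a morphism $\cX\to\PP^1$ making every fibre $X_s$ a del Pezzo fibration of degree $3$, with the following properties.
\begin{enumerate}
\item For $s\neq0$, the Mori fibre space $X_s\to\PP^1$ is birationally rigid. Every Mori fibre space birational to $X_s$ is a del Pezzo fibration of degree $3$. Moreover, $X_s$ is not birational to any Fano threefold with terminal singularities.
\item The threefold $X_0$ is isomorphic in codimension $1$ to a Fano threefold $X^+$ whose only singularity is a point of type $\frac13(1,1,2)$, and $X^+$ is a del Pezzo fibration of degree $1$ over $\PP^1$. In particular, $X_0\to\PP^1$ is not birationally rigid.
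\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
None of the following properties is invariant under deformations of smooth projective rationally connected threefolds:
\begin{enumerate}
\item being birational to a birationally rigid Mori fibre space;
\item being birational to a del Pezzo fibration of degree $1$;
\item being birational to a Fano threefold with terminal singularities.
\end{enumerate}
\end{corollary}

The fibres of $\cX\to B$, with K\"ahler forms induced by a relative polarisation, are symplectomorphic. Hence none of these properties is determined by the symplectic manifold or by its Gromov--Witten invariants. We do not decide whether rationality itself is deformation invariant in dimension $3$.

Two ingredients of the proof come from earlier work. The rigidity of the general fibre is deduced from a theorem of Pukhlikov \cite{Puk}. The link on the special fibre is a toric $2$-ray game of the kind used by Brown, Corti and Zucconi \cite{BCZ} to list non-rigid cubic fibrations in scrolls, and no novelty is claimed for it. The new point is that the two threefolds lie in one smooth family. They are hypersurfaces in different scrolls. The first scroll degenerates to the second, but the relevant line bundle has non-zero $H^1$ on the limit, so a hypersurface in the limit need not deform with it. We choose the degeneration and the equation together, so that the obstructions coming from two monomials cancel.

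The paper is organised as follows. In Section \ref{sec:prelim} we recall Pukhlikov's theorem and deduce that the threefolds it covers have no terminal Fano model. In Section \ref{sec:scrolls} we describe the degeneration of the scrolls and the cancellation just mentioned. In Section \ref{sec:family} we construct the family. Finally, in Section \ref{sec:link} we construct the link on the special fibre and complete the proof.

\section{Notation \& Conventions}

We work over $\CC$. For a normal projective variety $X$ we write $\Cl(X)$ for its class group, $\rho(X)$ for its Picard rank and $\overline{\NE}(X)$ for its closed cone of curves. The discrepancy of a prime divisor $E$ over $X$ is denoted by $a(E,X)$; it is $0$ if $E$ is a divisor on $X$.

A \textbf{Fano threefold} is a normal projective threefold whose anti-canonical divisor is $\QQ$-Cartier and ample. We do not require it to be $\QQ$-factorial or of Picard rank $1$. A \textbf{birational contraction} is a birational map whose inverse contracts no divisor.

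\section{Preliminaries}\label{sec:prelim}

\subsection{Birational rigidity}

\begin{definition}
A \textbf{Mori fibre space} is a surjective morphism $X\to T$ of normal projective varieties with connected fibres, such that $X$ is $\QQ$-factorial and terminal, $\dim T<\dim X$, $\rho(X/T)=1$ and $-K_X$ is ample over $T$. If $\dim X=3$, $\dim T=1$ and a general fibre $S$ has $K_S^2=d$, we call it a \textbf{del Pezzo fibration of degree $d$}.
\end{definition}

\begin{definition}[\cite{Corti}]
A birational map between Mori fibre spaces $X\to T$ and $X'\to T'$ is \textbf{fibrewise} if it lies over a birational map $T\dashrightarrow T'$. It is \textbf{square} if it also induces an isomorphism of the generic fibres.

We say that $X\to T$ is \textbf{birationally rigid} if, for every Mori fibre space $X'\to T'$ with $X'$ birational to $X$, there is a square birational map $X\dashrightarrow X'$.
\end{definition}

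A square map between del Pezzo fibrations preserves the degree.

\subsection{Cubic fibrations}

\begin{definition}\label{def:cubic}
A \textbf{cubic fibration} is a smooth hypersurface $X$ in a $\PP^3$-bundle over $\PP^1$, which meets every fibre in a cubic surface and satisfies
\[
\Pic(X)=\ZZ K_X\oplus\ZZ L,
\]
where $L$ is the class of a fibre. It is \textbf{Lefschetz} if every singular fibre has exactly one singular point, and this point is an ordinary double point.
\end{definition}

A cubic fibration is a del Pezzo fibration of degree $3$.

\begin{remark}\label{rem:lefschetz}
Let $\Sigma$ be the set of cubic forms in four variables which define neither a smooth surface nor a surface whose only singularity is one ordinary double point. It is the singular locus of the discriminant hypersurface. In particular it is closed, $\mathrm{GL}_4$-invariant and of codimension at least $2$.

A cubic surface whose only singularity is an ordinary double point contains exactly six lines through that point. Indeed, write its equation as $x_0q+c$, where $q$ and $c$ are forms in $x_1,x_2,x_3$ and $q$ has rank $3$. The lines through $(1:0:0:0)$ correspond to the points of $\{q=c=0\}\subset\PP^2$. If $dc=\lambda\,dq$ at such a point $p$, then $(-\lambda:p)$ is a second singular point. So the conic and the cubic meet transversally. Thus a Lefschetz cubic fibration satisfies the generality assumption of \cite{Puk}.
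\end{remark}

\begin{theorem}[Pukhlikov \cite{Puk}; see also {\cite[Section 5]{Corti}}]\label{thm:puk}
Let $X\to\PP^1$ be a Lefschetz cubic fibration such that the class $K_X^2$ does not lie in the interior of $\overline{\NE}(X)$. Then $X\to\PP^1$ is birationally rigid, and every birational map from $X$ to a Mori fibre space is fibrewise.
\end{theorem}

\begin{remark}\label{rem:K2}
In \cite{Puk} the numerical hypothesis is that $mK_X^2-\ell$ is not effective for any integer $m$, where $\ell$ is the class of a line in a fibre. We use the theorem only when $-K_X$ is nef and $K_X^3=0$. Both forms of the hypothesis then hold, because the nef class $-K_X$ has degree $0$ on $K_X^2$ and degree $-1$ on $mK_X^2-\ell$.
\end{remark}

\subsection{Fano models}

Theorem \ref{thm:puk} excludes $\QQ$-factorial terminal Fano models of Picard rank $1$. To exclude all terminal Fano models, we use that minimal model programs on their small $\QQ$-factorialisations have terminal outputs. This fact is known (compare \cite[Section 3]{BLZ}), and we include the argument. For related non-existence results see \cite{Krylov}.

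\begin{proposition}\label{prop:noFano}
Let $X\to\PP^1$ be a del Pezzo fibration such that every birational map from $X$ to a Mori fibre space is fibrewise. Then $X$ is not birational to a Fano threefold with terminal singularities.
\end{proposition}

\begin{proof}
Suppose that $V$ is such a Fano threefold, and let $V'\to V$ be a small $\QQ$-factorialisation. Then $V'$ is terminal and $-K_{V'}$ is nef and big. By \cite[Corollary 1.3.2]{BCHM}, $V'$ is a Mori dream space, so the minimal model program can be run for any divisor on $V'$ and it terminates \cite[Proposition 1.11]{HK}.

Let $D\subset V'$ be the strict transform of a general fibre of $X\to\PP^1$. As $-D$ is not pseudo-effective, a $(-D)$-minimal model program gives a birational contraction $\psi\colon V'\dashrightarrow W$ and a contraction $W\to T$. Here $W$ is $\QQ$-factorial, $\dim T<3$, $\rho(W/T)=1$, and $\psi_*D$ is ample over $T$. We claim that $W\to T$ is a Mori fibre space.

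Take a common resolution $p\colon U\to V'$, $q\colon U\to W$. Choose $m$ such that $-mK_V$ is very ample, and let $H_U\subset U$ be the pullback of a general member of $|-mK_V|$. It is a prime divisor, exceptional for neither $p$ nor $q$. Put $H_W=q_*H_U$. Every $p$-exceptional divisor is $q$-exceptional, so
\[
K_U+\tfrac1mH_U\sim_\QQ\sum_E a(E,V')E,
\]
where $E$ runs over the $q$-exceptional prime divisors. Pushing forward by $q$ gives $K_W+\frac1mH_W\sim_\QQ0$. Pulling this relation back to $U$ gives
\[
K_U+\tfrac1mH_U\sim_\QQ\sum_E\Big(a(E,W)-\tfrac1m\mult_E(q^*H_W)\Big)E.
\]
Two $\QQ$-linearly equivalent $q$-exceptional divisors are equal. Hence for every $E$ we have
\[
a(E,W)=a(E,V')+\tfrac1m\mult_E(q^*H_W).
\]
Both summands are non-negative. If $E$ is $p$-exceptional, the first one is positive. Otherwise $E$ maps birationally onto a divisor in $V$, because $V'\to V$ is small. In that case $H_U$ meets every curve in $E$ through a general point of $E$. It therefore meets the general fibre of $E\to q(E)$, so $H_W$ contains $q(E)$ and the second summand is positive. Thus $W$ is terminal.

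The divisor $-K_W\sim_\QQ\frac1mH_W$ is big, so it is positive on a curve contracted by $W\to T$ through a general point of $W$. Since $\rho(W/T)=1$, it is ample over $T$. This proves the claim.

By assumption the map $X\dashrightarrow W$ is fibrewise. So $T$ is a curve and $\psi_*D$ is a fibre of $W\to T$. This contradicts the ampleness of $\psi_*D$ over $T$.
\end{proof}

\section{A degeneration of scrolls}\label{sec:scrolls}

We describe scrolls as quotients by the torus $\mathbb{T}=(\CC^*)^2$, as in \cite[Chapter 2]{Reid}, and deform them in the classical way, by perturbing transition functions.

\subsection{The ambient family}

Let $s$ be the coordinate on $\AA^1$, and let $u,v$ be the coordinates on $\AA^2$. We define a vector bundle of rank $4$ on $(\AA^2\setminus\{0\})\times\AA^1$. It has fibre coordinates $x,y,z,t$ over $\{v\neq0\}$ and fibre coordinates $x,y,z',t'$ over $\{u\neq0\}$, where
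\begin{equation}\label{eq:glue}
z'=z-\frac{sy}{uv},\qquad t'=t+\frac{sx}{u^2v}.
\end{equation}
These formulas are homogeneous for the action of $\mathbb{T}$ which fixes $s$ and has weights
\begin{equation}\label{eq:weights}
\begin{array}{cccccc}
u&v&x&y&z,z'&t,t'\\ \hline
0&0&1&1&1&1\\
1&1&0&-1&-3&-3
\end{array}
\end{equation}
Removing the zero section and dividing by $\mathbb{T}$, we obtain a $\PP^3$-bundle
\[
\cP\to\PP^1\times\AA^1.
\]
It is the projectivisation of a vector bundle, so it is smooth and projective over $\AA^1$. We denote by $P_s$ its fibre over $s\in\AA^1$.

A \textbf{form of degree $(a,b)$} on $\cP$, or on $P_s$, is a regular function of weight $(a,b)$ on the corresponding vector bundle. Such forms are the sections of a line bundle which we denote by $aM+bL$. Here $L$ is the class of a fibre over $\PP^1$. We use the same letters for the restrictions of $M$ and $L$ to subvarieties.

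For $s=0$ the gluing is trivial, and so
\[
P_0=\big\{(u,v)\neq0,\ (x,y,z,t)\neq0\big\}/\mathbb{T}.
\]

\subsection{Some forms on the family}

\begin{lemma}\label{lem:forms}
The following expressions define forms on $\cP$:
\[
\begin{array}{lll}
Z_1=vz=vz'+\dfrac{sy}{u},&\qquad& Z_2=uz-\dfrac{sy}{v}=uz',\\[10pt]
T_1=vt=vt'-\dfrac{sx}{u^2},&& T_2=u^2t+\dfrac{sx}{v}=u^2t',
\end{array}
\]
\[
G=x^2z+uxyt=x^2z'+uxyt'.
\]
The forms $Z_1,Z_2,T_1$ have degree $(1,-2)$, the form $T_2$ has degree $(1,-1)$, and $G$ has degree $(3,-3)$. Moreover,
\begin{equation}\label{eq:rel}
uZ_1-vZ_2=sy,\qquad vT_2-u^2T_1=sx.
\end{equation}
\end{lemma}

\begin{proof}
In each case the first expression is regular over $\{v\neq0\}$ and the second is regular over $\{u\neq0\}$. They agree by \eqref{eq:glue}. For $G$ the computation is
\[
x^2z'+uxyt'=x^2z-\frac{sx^2y}{uv}+uxyt+\frac{sx^2y}{uv}=x^2z+uxyt.
\]
The degrees are read off from \eqref{eq:weights}, and \eqref{eq:rel} follows from the first expressions.
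\end{proof}

The form $G$ is the reason for the choice of \eqref{eq:glue}. We need the monomial $x^2z$ to make the special fibre smooth. Its expressions in the two charts differ by $sx^2y/(uv)$, and the monomial $uxyt$ cancels this difference.

Let $P$ be the scroll with base coordinates $u,v$ of degree $(0,1)$ and fibre coordinates $Z_1,Z_2,T_1,T_2$ of the degrees listed in Lemma \ref{lem:forms}. We denote by $\gamma\subset P$ the curve $\{Z_1=Z_2=T_1=0\}$.

\begin{lemma}\label{lem:trivial}
The forms $Z_1,Z_2,T_1,T_2$ identify $\cP|_{s\neq0}$ with $P\times(\AA^1\setminus\{0\})$. For every $s\in\AA^1$ we have $-K_{P_s}\sim4M-5L$.
\end{lemma}

\begin{proof}
The four forms are linear on the fibres. When $s\neq0$ we recover $x$ and $y$ from them by \eqref{eq:rel}. Over $\{v\neq0\}$ we have $z=Z_1/v$ and $t=T_1/v$. Over $\{u\neq0\}$ we have $z'=Z_2/u$ and $t'=T_2/u^2$. So they are fibre coordinates everywhere over $\{s\neq0\}$.

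The anti-canonical class of a scroll is the sum of the degrees of its six coordinates. For both $P_0$ and $P$ this sum is $(4,-5)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $f\in\CC[u,v,z,t]$ be homogeneous of degree $6$ in $u,v$ and of degree $3$ in $z,t$. Then
\begin{equation}\label{eq:F0}
F_0=x^2z+uxyt+y^3+f(u,v,z,t)
\end{equation}
is the restriction to $P_0$ of a form of degree $(3,-3)$ on $\cP$.
\end{lemma}

\begin{proof}
The first three terms are the restriction of $G+y^3$. Every monomial of $f$ is a product of three factors from the list
\[
u^2z,\quad uvz,\quad v^2z,\quad u^2t,\quad uvt,\quad v^2t.
\]
These are the restrictions to $P_0$ of $uZ_2$, $uZ_1$, $vZ_1$, $T_2$, $uT_1$ and $vT_1$ respectively.
\end{proof}

\section{Existence of the family}\label{sec:family}

By Lemma \ref{lem:trivial} and adjunction, every smooth $X\in|3M-3L|$ on $P_s$ satisfies
\begin{equation}\label{eq:K}
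-K_X\sim M-2L.
\end{equation}

\subsection{The general fibre}

\begin{proposition}\label{prop:general}
Let $R$ be a general form of degree $(3,-3)$ on $P$. Then $\{R=0\}$ is a Lefschetz cubic fibration disjoint from $\gamma$.
\end{proposition}

\begin{proof}
The seven forms
\[
T_2,\quad uZ_1,\quad vZ_1,\quad uZ_2,\quad vZ_2,\quad uT_1,\quad vT_1
\]
of degree $(1,-1)$ define a morphism from $P$ onto the cone $C\subset\PP^6$ over the Segre threefold $\PP^1\times\PP^2\subset\PP^5$. It contracts $\gamma$ to the vertex and is an isomorphism elsewhere. The cone is normal, and $\Cl(C)=\Cl(P)=\ZZ M\oplus\ZZ L$.

A monomial of degree $(3,-3)$ is the product of $T_2^{3-j}$, a monomial of degree $j$ in $Z_1,Z_2,T_1$, and a monomial of degree $j$ in $u,v$. So the forms of degree $(3,-3)$ are exactly the cubic polynomials in the seven forms above. Thus $X=\{R=0\}$ misses $\gamma$, is isomorphic to a general cubic section of $C$, and is smooth.

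By \cite[Theorem 1]{RS}, the class group of a normal projective variety of dimension at least $4$ restricts isomorphically to that of a general member of an ample base point free linear system. Hence $\Pic(X)=\ZZ M\oplus\ZZ L$, which equals $\ZZ K_X\oplus\ZZ L$ by \eqref{eq:K}.

Finally, for each point of $\PP^1$, restriction to the fibre maps the forms of degree $(3,-3)$ onto the space of all cubic forms in $Z_1,Z_2,T_1,T_2$. By Remark \ref{rem:lefschetz}, those $R$ whose restriction lies in $\Sigma$ form a subset of codimension at least $2$. As the point varies in $\PP^1$, these subsets sweep out a proper closed subset. So $X$ is Lefschetz for general $R$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $X\in|3M-3L|$ be a Lefschetz cubic fibration in $P$ which is disjoint from $\gamma$. Then $X\to\PP^1$ is birationally rigid, and $X$ is not birational to a Fano threefold with terminal singularities.
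\end{proposition}

\begin{proof}
By \eqref{eq:K}, the forms $Z_1,Z_2,T_1$ are sections of $-K_X$. They have no common zero on $X$, so $-K_X$ is the pullback of $\OO(1)$ under a morphism $X\to\PP^2$. Hence $-K_X$ is nef and $K_X^3=0$. We conclude by Remark \ref{rem:K2}, Theorem \ref{thm:puk} and Proposition \ref{prop:noFano}.
\end{proof}

\subsection{The special fibre}

We denote by $\sigma\subset P_0$ the curve $\{y=z=t=0\}$.

\begin{lemma}\label{lem:smooth}
For general $f$, the form \eqref{eq:F0} defines a smooth hypersurface $X_0\subset P_0$. It contains $\sigma$, and it meets every fibre of $P_0\to\PP^1$ in a cubic surface.
\end{lemma}

\begin{proof}
Consider the linear system spanned by $x^2z+uxyt+y^3$ and all possible $f$. On $P_0$ the latter vanish simultaneously only where $z=t=0$, and there the former equals $y^3$. So the base locus is $\sigma$, and by Bertini's theorem $X_0$ is smooth away from $\sigma$. Along $\sigma$ we have $\partial F_0/\partial z=x^2\neq0$. The last assertion holds because $F_0$ contains the monomial $y^3$.
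\end{proof}

\subsection{Construction of the family}

From now on we fix $f$ as in Lemma \ref{lem:smooth} and $R$ as in Proposition \ref{prop:general}.

\begin{proposition}\label{prop:family}
There exist a Zariski open neighbourhood $B\subset\AA^1$ of $0$ and a hypersurface $\cX\subset\cP|_B$ of class $3M-3L$, smooth over $B$, such that:
\begin{enumerate}
\item the fibre over $0$ is the threefold $X_0$ of Lemma \ref{lem:smooth};
\item every fibre $X_s$ is a cubic fibration;
\item for $s\neq0$, the fibre $X_s\subset P$ is Lefschetz and disjoint from $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde F$ be a form on $\cP$ extending $F_0$, as in Lemma \ref{lem:extend}. Let $R'$ be its restriction to $P_1\cong P$. Both $R$ and $R'$ are polynomials in $u,v,Z_1,Z_2,T_1,T_2$, so by Lemma \ref{lem:forms} they define forms on the whole of $\cP$. Put
\[
F=\widetilde F+s(R-R').
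\]
Then $F$ restricts to $F_0$ at $s=0$ and to $R$ at $s=1$. The morphism $\{F=0\}\to\AA^1$ is projective, and it is smooth along the fibres over $0$ and $1$. So it is smooth over an open set containing both points.

For $s\neq0$, the conditions that $X_s$ misses $\gamma$ and that none of its fibres has its equation in $\Sigma$ are open in $s$. They hold at $s=1$. After removing finitely many points of $\AA^1\setminus\{0,1\}$, we obtain $B$ and $\cX$ with all the required properties, except possibly the condition on the Picard group in Definition \ref{def:cubic}.

The line bundle $\OO_{P_s}(-X_s)$ restricts to $\OO_{\PP^3}(-3)$ on every fibre of $P_s\to\PP^1$, so all its cohomology vanishes. Hence $H^i(X_s,\OO_{X_s})=H^i(P_s,\OO_{P_s})=0$ for $i>0$, and therefore $\Pic(X_s)\cong H^2(X_s,\ZZ)$. The latter groups form a local system on the connected curve $B$, of which $M$ and $L$ are global sections. By Proposition \ref{prop:general} they form a basis at $s=1$, so they form a basis for every $s\in B$. By \eqref{eq:K}, we get $\Pic(X_s)=\ZZ K_{X_s}\oplus\ZZ L$.
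\end{proof}

\section{Study of the special fibre}\label{sec:link}

\subsection{The anti-flip}

With the weights \eqref{eq:weights}, define
\[
P^+=\big\{(u,v,x,y)\neq0,\ (z,t)\neq0\big\}/\mathbb{T},\qquad X^+=\{F_0=0\}\subset P^+.
\]
The variety $P^+$ is a projective simplicial toric variety. Its ample cone is the interior of the cone spanned by the degrees of $y$ and $z$, that is, by $M-L$ and $M-3L$. We set $\sigma^+=X^+\cap\{u=v=0\}$.

\begin{lemma}\label{lem:antiflip}
The set $\sigma^+$ is a curve, and $X_0\setminus\sigma\cong X^+\setminus\sigma^+$. The threefold $X^+$ has exactly one singular point, which is of type $\frac13(1,1,2)$.
\end{lemma}

\begin{proof}
If $F_0=z=t=0$, then $y=0$. Hence both $X_0\setminus\sigma$ and $X^+\setminus\sigma^+$ are equal to
\[
\big\{F_0=0,\ (u,v)\neq0,\ (z,t)\neq0\big\}/\mathbb{T}.
\]
In particular $X^+$ is smooth away from $\sigma^+$.

On $\sigma^+$ we have $x^2z+y^3=0$ and $(x,y)\neq0$, so $x\neq0$. We normalise $x=1$. The remaining copy of $\CC^*$ acts on $u,v,y,z,t$ with weights $1,1,-1,-3,-3$. Now $\sigma^+$ is given by $u=v=0$ and $z=-y^3$, with $(y,t)\neq0$. So it is the curve $\PP(1,3)$ with coordinates $y,t$.

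Along $\sigma^+$ we have $\partial F_0/\partial z=x^2=1$. Thus $X^+$ can be singular only at points with non-trivial stabiliser. The stabiliser is trivial when $y\neq0$. The only other point of $\sigma^+$ is $y=z=0$, $t=1$, and its stabiliser is $\mu_3$. Near this point we solve $F_0=0$ for $z$. This identifies $X^+$ analytically with the quotient of $\CC^3$, with coordinates $u,v,y$, by $\mu_3$ acting with weights $(1,1,-1)$.
\end{proof}

\subsection{The second fibration}

\begin{proposition}\label{prop:link}
The threefold $X^+$ is a $\QQ$-factorial terminal Fano threefold of Picard rank $2$. The morphism $(z:t)\colon X^+\to\PP^1$ is a del Pezzo fibration of degree $1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:antiflip}, $X^+$ is $\QQ$-factorial, terminal and isomorphic to $X_0$ in codimension $1$. So $\Cl(X^+)\cong\Pic(X_0)$ has rank $2$, and \eqref{eq:K} gives $-K_{X^+}\sim M-2L$. Since
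\[
2(M-2L)=(M-L)+(M-3L),
\]
this class is ample. As $X^+$ has a surjective morphism to $\PP^1$, we have $\rho(X^+)=2$ and $\rho(X^+/\PP^1)=1$.

The subgroup of $\mathbb{T}$ acting trivially on $z$ and $t$ is $\{(\lambda^3,\lambda)\}$. It acts on $u,v,y,x$ with weights $1,1,2,3$. So the fibres of $P^+\to\PP^1$ are copies of $\PP(1,1,2,3)$, on which $3M-3L$ restricts to $\OO(6)$ and $M-2L$ restricts to $\OO(1)$. The fibres of $X^+\to\PP^1$ are therefore sextic surfaces in $\PP(1,1,2,3)$, and in particular they are connected. Thus $X^+\to\PP^1$ is a Mori fibre space. A general fibre $S$ has $-K_S=\OO_S(1)$, so $K_S^2=6/(1\cdot1\cdot2\cdot3)=1$.
\end{proof}

We have obtained a Sarkisov link of Type IV:
\[
\xymatrix@R=0.5cm@C=0.9cm{
X_0\ar[d]_{(u:v)}\ar@{..>}[rr]^{\text{anti-flip}}&&X^+\ar[d]^{(z:t)}\\
\PP^1\ar[rd]&&\PP^1\ar[ld]\\
&pt
}
\]

\begin{remark}
The coordinate $x$ does not vanish on $\sigma$, so $M\cdot\sigma=0$ and $L\cdot\sigma=1$. Near $\sigma$, the forms $y$ and $t$ cut out $\sigma$ in $X_0$. Hence
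\[
N_{\sigma/X_0}\cong\OO_{\PP^1}(-1)\oplus\OO_{\PP^1}(-3),\qquad K_{X_0}\cdot\sigma=2.
\]
For $s\neq0$ the divisor $-K_{X_s}$ is nef, so no positive multiple of the class of $\sigma$ is effective on $X_s$. This is why the link does not extend to the nearby fibres. There is no conflict with \cite{KM}, since the link starts with a $K$-positive step.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the family of Proposition \ref{prop:family}, with the morphism $(u:v)$ to $\PP^1$. Part (1) follows from Proposition \ref{prop:rigid}, since square maps preserve the degree of a del Pezzo fibration. Part (2) follows from Lemma \ref{lem:antiflip} and Proposition \ref{prop:link}: the fibrations $X_0\to\PP^1$ and $X^+\to\PP^1$ have degrees $3$ and $1$, so there is no square map between them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
All the $X_s$ are rationally connected, being del Pezzo fibrations over $\PP^1$. If one Mori fibre space in a birational class is birationally rigid, then so is every other, because inverses and composites of square maps are square. Hence the first property holds for $X_s$ with $s\neq0$ and fails for $X_0$. The second and third hold for $X_0$ and fail for $X_s$ with $s\neq0$.
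\end{proof}

\end{document}
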